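\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SR}{R^{\infty}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sz}{sz}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tp}{tp}

\title{The Shelah Rank of Tower Varieties in the Free Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Shelah rank of the variety of a hyperbolic tower with one surface, and give upper and lower bounds with the same leading term for several surfaces. We also prove that a variety over the free group is superstable exactly when it has minimal rank.
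\end{abstract}

\section{Introduction}

The theory of non-abelian free groups is stable \cite{Se8} but not superstable \cite{Po}, so one may ask which definable sets have ordinal Shelah rank, and what that rank is. Perin and Sklinos \cite{PS} showed that a superstable formula gains no solutions in free groups of larger rank, and conjectured the converse. De la Nuez Gonz\'alez, Perin and Sklinos \cite{NPS} then studied varieties whose coordinate groups are hyperbolic towers. They gave a lower bound on the rank, to which a floor with surface $\Sigma$ contributes $\omega^{-\chi(\Sigma)}$. We know of no earlier ordinal upper bound for these varieties.

We show that, for a tower of minimal rank, the correct contribution is $\omega^{\xi(\Sigma)}$. Here $\xi(\Sigma)=3g+b-3$ if $\Sigma$ is orientable of genus $g$ with $b$ boundary components, and $\xi(\Sigma)=2g+b-3$ if it is non-orientable. For one floor this is the exact rank. It exceeds the bound of \cite{NPS} when $g\geq2$, shows that bound to be sharp when $g=1$, and corrects it when $g=0$. We also prove the conjecture of Perin and Sklinos for all varieties. The statements are in Section~\ref{Statements}.

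The lower bound follows the idea of \cite{NPS}: alternate the mapping class group of a subsurface with pseudo-Anosov maps, and use the curve complex. The ordinal $\omega^{3g+b-3}$ is also the Morley rank of the curve graph, by work of Disarlo, Koberda and de la Nuez Gonz\'alez \cite{DKN}, which we do not use.

The upper bound requires control of all definable subsets of the variety, and rests on the results listed in Fact~\ref{Inputs}. The principle that a Diophantine condition in minimal rank either is generic or lowers a complexity is due to Sela \cite[Section 1]{Se8}. So is the uniqueness of the generic behaviour of a formula on a hyperbolic tower (see the introduction of \cite{BS}). We prove a version of these principles that keeps track of $\xi$. The argument is related to the formal solutions of \cite{Se2,KM05}, and the lemmas on surfaces are variants of those in \cite[Section 3]{Per}.

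\section{Shelah rank}

\subsection{Definition and conventions}

Fix a finitely generated non-abelian free group $\F$ and name its elements by constants. Morphisms between groups containing $\F$ are the identity on $\F$. Let $\M$ be a large saturated elementary extension of $\F$.

A definable set \textbf{forks} over $B$ if, for some $k$, it has an infinite sequence of $B$-conjugates that is $k$-wise disjoint. The \textbf{Shelah rank} $\SR$ is the least function from non-empty definable sets to $\mathrm{Ord}\cup\{\infty\}$ such that $\SR(X)+1\leq\SR(Y)$ whenever $X\subseteq Y$ and $X$ forks over a set over which $Y$ is defined. This is the rank denoted $\SR_{\F(a)}$ in \cite{NPS}. A set of ordinal rank is \textbf{superstable}.

We use the forking calculus and the Lascar rank $U$, allowing imaginaries \cite{Pi}. Recall that $U(a/B)\leq\SR(X)$ if $a\in X$ and $X$ is defined over $B$, and that
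\[
U(aa'/B)\geq U(a/Ba')+U(a'/B).
\]
The natural sum of ordinals is denoted by $\oplus$.

\subsection{Definable sets in the free group}

A \textbf{variety} is defined by finitely many equations with coefficients in $\F$. We identify it with $V^G=\Hom(G,\cdot)$, where $G$ is the group presented by the equations. Varieties are the closed sets of a Noetherian topology, and the coordinate groups of the irreducible ones are limit groups \cite{BMR}. A \textbf{Diophantine} set, or formula, is a projection of a variety.

Limit groups are finitely presented and torsion-free, and their maximal abelian subgroups are malnormal. There is no infinite chain of proper epimorphisms between limit groups \cite{Se1}.

\begin{fact}\label{Inputs}
\leavevmode
\begin{enumerate}
\item \cite[Section 2]{KM13} Every formula is equivalent to a Boolean combination of formulas $\exists y\,(\Phi(x,y)=1\wedge\neg D(x,y))$, where $\Phi=1$ is a system of equations and $D$ is Diophantine.
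\item \cite[Section 2]{Se8} If $D(x,p)$ is Diophantine, finite intersections of instances of $D$ satisfy the descending chain condition.
\item \cite{Sk} The theory eliminates $\exists^\infty$ in all imaginary sorts. Equivalently, it does not have the finite cover property: for each formula there is $k$ such that every inconsistent set of its instances has an inconsistent subset of size at most $k$.
\item \cite{BS} The centralizer $C(u)$ of an element $u\in\F\setminus\{1\}$ is one-based. Hence, by \cite{HP}, its definable subsets are Boolean combinations of cosets of subgroups.
\end{enumerate}
\end{fact}

\begin{lemma}\label{Cyclic}
For every formula $\varphi(y,p)$ there is $k\geq1$ with the following property. For all $p$, all $u\neq1$, and every coset $K$ of the subgroup of $k$-th powers in $C(u)$, either $\varphi(y,p)$ or its negation has at most $k$ solutions in $K$. If $\varphi$ is Diophantine, it either has at most $k$ solutions in $K$ or holds on all of $K$.
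\end{lemma}

\begin{proof}
It is enough to work in $\F$. Let $X$ be the set of solutions in $C(u)\cong\Z$. By Fact~\ref{Inputs}(4), the subgroup of those $z\in C(u)$ for which $zX\mathbin{\triangle}X$ is finite has finite index. By (3), this subgroup is uniformly definable and its index is bounded. So for a uniform $k$, each $X\cap K$ is finite or cofinite in $K$. By (3) again, the finite sets that occur have bounded size. Replace $k$ by a large multiple.

Suppose that $X\cap K$ is cofinite in $K$ but different from $K$. For $z=u^k$, the intersections $X\cap zX\cap\dots\cap z^jX$ do not stabilize. By (2), $\varphi$ is not Diophantine.
\end{proof}

\section{Tower varieties}

\subsection{Surface equations}

Surfaces are compact and connected, and have non-empty boundary unless called closed. Curves are simple and closed. The genus $g(\Sigma)$ is the number of handles if $\Sigma$ is orientable, and the number of cross-caps otherwise. In both cases it is the largest number of disjoint curves with connected complement. Put
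\[
\xi(\Sigma)=g(\Sigma)-\chi(\Sigma)-1.
\]

A curve is \textbf{pinchable} if it is two-sided and bounds neither a disc nor a M\"obius band. It is a \textbf{twisting curve} if, in addition, it is not boundary parallel. A surface is \textbf{large} if $\chi\leq-2$ or it is a one-holed torus. A large surface has $\xi\geq1$ and carries a pseudo-Anosov map \cite{Pen}, so each of its twisting curves is crossed essentially by another. Any other surface has at most one twisting curve up to isotopy.

Mark a point on each of the $b$ boundary components of $\Sigma$. Let $\Gamma_\Sigma$ be the fundamental group of the space obtained by identifying these points, and let $\partial_1,\dots,\partial_b\in\Gamma_\Sigma$ be the boundary loops. Then $\Gamma_\Sigma=\pi_1\Sigma*\langle t_2,\dots,t_b\rangle$, where $t_i$ is an arc from the first marked point to the $i$-th.

\begin{definition}
For a $b$-tuple $w$ in a group $H$, let $V_\Sigma(w;H)$ be the set of morphisms $x:\Gamma_\Sigma\to H$ with $x(\partial_i)=w_i$ for all $i$. Its elements are called \textbf{solutions}. A solution is \textbf{non-pinching} if it kills no pinchable curve. The tuple $w$ is \textbf{tight} if all solutions are non-pinching. We write $V_\Sigma(w)$ for $V_\Sigma(w;\M)$.
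\end{definition}

Homeomorphisms fixing the boundary permute the solutions and have finitely many orbits of curves. So tightness is a first-order condition on $w$. It is unaffected by conjugating the entries of $w$ separately.

\begin{lemma}\label{Transverse}
\leavevmode
\begin{enumerate}
\item Let $Y$ be a surface. Suppose $\pi_1Y$ acts on a simplicial tree with no inversion and no global fixed point, that boundary elements are elliptic, and that an element fixes an edge whenever its square does. Then some twisting curve of $Y$ fixes an edge.
\item If $H*H'$ is torsion-free and $w$ lies in $H$, every non-pinching $x\in V_\Sigma(w;H*H')$ takes values in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hypotheses force $\chi(Y)<0$. Map the universal cover of $Y$ equivariantly to the tree, transversely to the midpoints of edges, sending each boundary line to a vertex. The midpoints pull back to disjoint two-sided curves in $Y$, each of which fixes an edge.

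Suppose each of these curves cuts off a disc, a M\"obius band or a boundary collar. Removing the outermost such pieces leaves a subsurface whose group fixes a vertex $v$. The group $\pi_1Y$ is generated by this group and the cores of the removed M\"obius bands, whose squares fix edges at $v$. So $\pi_1Y$ fixes $v$, a contradiction.

(2) By (1), $x(\pi_1\Sigma)$ is elliptic in the Bass--Serre tree. It contains $w_1\neq1$, so it lies in $H$. Then $x(t_i)$ conjugates $w_i\neq1$ into $H$, so $x(t_i)\in H$.
\end{proof}

\subsection{Floors and towers}

Let $H[\Sigma,w]$ be the quotient of $H*\Gamma_\Sigma$ by the relations $\partial_i=w_i$. The natural map from $\Gamma_\Sigma$ to this group is the \textbf{tautological solution}.

\begin{definition}
The group $H[\Sigma,w]$ is a \textbf{hyperbolic floor} over $H$ if $\Sigma$ is large, no $w_i$ is trivial, and some solution in $H$ is non-abelian on $\pi_1\Sigma$. A \textbf{hyperbolic tower} is a group $T$ with a sequence $T=T_m>\dots>T_0=\F$ in which each $T_i$ is a hyperbolic floor over $T_{i-1}$. A group containing $\F$ has \textbf{minimal rank} if it has no epimorphism onto $\F*\Z$.
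\end{definition}

Each $T_i$ retracts onto $T_{i-1}$. By results of Sela, the $T_i$ are limit groups and $T_0\prec T_1\prec\dots\prec T_m$; see \cite{Se6,Se7} and \cite[Section 3.2]{NPS}.

If $T$ does not have minimal rank, then $\SR(V^T)=\infty$ \cite[Section 2.3]{NPS}. The definition in \cite{NPS} also allows disconnected floors and extra free factors at the bottom. Such towers never have minimal rank \cite[Section 3.4]{NPS}, so nothing is lost by omitting them.

\subsection{Statement of the main results}\label{Statements}

\begin{theorem}\label{OneFloor}
Let $T$ be a hyperbolic tower of minimal rank with one floor, whose surface is $\Sigma$. Then $\SR(V^T)=\omega^{\xi(\Sigma)}$.
\end{theorem}

This is the case $m=1$ of the next result.

\begin{theorem}\label{SeveralFloors}
Let $T=T_m>\dots>T_0=\F$ be a hyperbolic tower of minimal rank. Let $\Sigma_i$ be the surface of the floor $T_i>T_{i-1}$, and put $\xi_i=\xi(\Sigma_i)$. Then
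\[
\omega^{\xi_m}+\dots+\omega^{\xi_1}\ \leq\ \SR(V^T)\ \leq\ \omega^{\xi_m}\oplus\dots\oplus\omega^{\xi_1}.
\]
\end{theorem}

The two bounds always have the same leading term in Cantor normal form. They are equal when $\xi_1\leq\dots\leq\xi_m$. We do not determine the lower terms in the other cases.

\begin{theorem}\label{Varieties}
Let $V=V^G$ be a non-empty variety, and let $\F_\omega$ be the free product of $\F$ with a free group of countably infinite rank. The following are equivalent:
\begin{enumerate}
\item $V$ is superstable;
\item $V(\F)=V(\F_\omega)$;
\item $G$ has minimal rank;
\item $\SR(V)<\omega^\omega$.
\end{enumerate}
\end{theorem}

The implication from (2) to (1) is the conjecture of \cite{PS} for varieties. We do not prove it for arbitrary formulas.

\begin{remark}
Let $a_1,b_1,\dots,a_g,b_g$ be a basis of $\F$, and consider the equation
\[
[x_1,y_1]\cdots[x_g,y_g]=[a_1,b_1]\cdots[a_g,b_g].
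\]
The right side has commutator length $g$ in $\F*\Z$, so all solutions there are non-pinching. By Lemma~\ref{Transverse}(2) the tower has minimal rank. The rank of the variety is therefore $\omega^{3g-2}$. The lower bound of \cite{NPS} is $\omega^{2g-1}$.
\end{remark}

\begin{remark}
For planar surfaces, the bound $\omega^{-\chi(\Sigma)}$ stated in the arXiv version of \cite{NPS} is too large. Let $\Sigma$ be the four-holed sphere and $w=(a,b,c,(abc)^{-1})$, where $a,b,c$ is a basis of $\F$. Abelianizing shows that all solutions in $\F*\Z$ are non-pinching. So the tower has minimal rank, and the rank of its variety is $\omega$, although $-\chi(\Sigma)=2$. The proof in \cite[Section 6.1]{NPS} applies a proposition that assumes $3g+b\geq4$ to a subsurface with $\chi=-1$. In a planar surface that subsurface is a pair of pants, and the assumption fails.
\end{remark}

\section{Surfaces in graphs of groups}\label{Surfaces}

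Let $L$ be a limit group, and let $P$ be finitely generated with $\F\leq P\leq L$. Consider a graph of groups decomposition of $L$. A \textbf{surface} of the decomposition is a vertex with group $\pi_1S$, where $S$ is large, whose incident edges correspond bijectively to the boundary components of $S$ and carry their fundamental groups. We always require $P$ to lie in a vertex group that is not a surface.

Fix a surface $S$. Realize $L$ by an aspherical graph of spaces $\XX=S\cup\XX'$ in which $S\cap\XX'=\partial S$ is bicollared, and the base point and $P$ lie in $\XX'$. Paths from the base point to the marked points of $S$ give a morphism $\kappa:\Gamma_S\to L$. For $f:L\to H$, write $f(\partial S)$ for the tuple $(f\kappa(\partial_i))_i$.

Given $y\in V_S(f(\partial S);H)$, van Kampen's theorem gives a morphism $f_y:L\to H$ that evaluates paths in $\XX'$ by $f$ and paths in $S$ by $y$. Its values are fixed words in the values of $f$ and $y$. It agrees with $f$ on $P$, and with $y$ on $\pi_1S$ up to conjugation. A homeomorphism $\sigma$ of $S$ fixing $\partial S$ extends by the identity to $\XX$, and then $f\sigma=f_y$ for $y=f\kappa\sigma$.

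Let $\Sigma$ be large and let $w$ lie in $P$. A solution $x\in V_\Sigma(w;L)$ is represented by maps $\Sigma\to\XX$ that send $\partial\Sigma$ to fixed loops in $\XX'$ representing $w$. We say that $x$ \textbf{meets} $S$ if no such map has image in $\XX'$. The \textbf{degree} of $x$ over $S$ is its class in $H_2(\XX,\XX';\Z/2)=\Z/2$. If $x$ does not meet $S$, it has degree $0$ and is fixed by every $\sigma$ as above.

\begin{lemma}\label{Meeting}
Suppose that $x\in V_\Sigma(w;L)$ is non-pinching and meets $S$.
\begin{enumerate}
\item The image of $x$ contains a conjugate of a finite index subgroup of $\pi_1S$.
\item If $f:L\to\F$ kills no boundary curve of $S$ and $f(w)$ is tight, then $f(\partial S)$ is tight.
\item If $\xi(S)\geq\xi(\Sigma)$, then $x|_{\pi_1\Sigma}$ is induced up to conjugation by a homeomorphism $\Sigma\to S$, and $x$ has degree $1$. Moreover $L=R[\Sigma,w]$ for a subgroup $R\geq P$, with $x$ as the tautological solution.
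\end{enumerate}
\end{lemma}

\begin{proof}
Choose a representative transverse to $\partial S$ for which the preimage of $\partial S$ has the fewest circles. None of these circles is killed. Indeed, a killed circle bounds a disc or a M\"obius band, whose group is killed because $L$ is torsion-free. That piece could be homotoped into $\partial S$ and pushed off it, removing a circle. Hence each component $Y$ of the preimage of $S$ is $\pi_1$-injective in $\Sigma$, and twisting curves of $Y$ are twisting curves of $\Sigma$. Fix such a $Y$.

(1) Let $\tilde S$ be the cover of $S$ corresponding to the image of $\pi_1Y$. The lift $Y\to\tilde S$ sends $\partial Y$ to compact boundary components. Suppose $\tilde S$ is not compact. Then $\pi_1\tilde S$ is the free product of the groups of its compact boundary components and a free group. Since $x$ is non-pinching, Lemma~\ref{Transverse}(1) shows that this product consists of a single boundary group. So $\tilde S$ deformation retracts to its only compact boundary component, and $Y$ can be pushed out of $S$. This contradicts minimality. Thus $\tilde S$ is a finite cover, and in particular $\chi(Y)<0$.

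(2) Otherwise some $f_y$ kills a twisting curve $\delta$ of $S$. By the proof of (1), $\pi_1Y$ has no global fixed point in the Bass--Serre tree of $\pi_1S$ dual to $\delta$. By Lemma~\ref{Transverse}(1), a twisting curve of $Y$ is sent into a conjugate of $\langle\delta\rangle$. It is killed by $f_yx\in V_\Sigma(f(w);\F)$, a contradiction.

(3) We prove $\xi(\Sigma)\geq\xi(Y)\geq\xi(\tilde S)\geq\xi(S)$ and identify the cases of equality. A bar denotes the closed surface obtained by capping the boundary.

Passing from $\Sigma$ to $Y$ increases neither $-\chi$ nor the genus. If $\chi$ is unchanged, the complement of $Y$ consists of annuli and M\"obius bands. If the genus is also unchanged, it consists of boundary collars.

The map $\pi_1Y\to\pi_1\tilde S$ is onto. So $-\chi(Y)\geq-\chi(\tilde S)$, with equality only if this map is an isomorphism. The induced map $H^1(\bar{\tilde S};\Z/2)\to H^1(\bar Y;\Z/2)$ is injective. Comparing dimensions gives $g(Y)\geq g(\tilde S)$, unless $Y$ is orientable and $\tilde S$ is not. In that case all cup squares vanish on $\bar Y$ and some do not on $\bar{\tilde S}$, so the map on $H^2$ is zero. The image of $H^1$ is then isotropic, and again $g(Y)\geq g(\tilde S)$.

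Finally, suppose that $\tilde S\neq S$, so that $-\chi(\tilde S)>-\chi(S)$. If the two surfaces are both orientable or both non-orientable, comparing the first Betti numbers of the capped surfaces gives $g(\tilde S)\geq g(S)$. Otherwise $\tilde S$ covers the orientation cover of $S$. Then $g(\tilde S)\geq g(S)-1$, and $-\chi(\tilde S)\geq-\chi(S)+2$ because $\chi(S)\leq-2$. In either case $\xi(\tilde S)>\xi(S)$.

So if $\xi(S)\geq\xi(\Sigma)$, then $\Sigma\setminus Y$ consists of boundary collars, and $(Y,\partial Y)\to(S,\partial S)$ is an isomorphism on $\pi_1$. Such a map of pairs is homotopic to a homeomorphism \cite[Theorem 13.1]{He}. The collars map into $\XX'$, since every component of the preimage of $S$ has $\chi<0$. They give homotopies in $\XX'$ from the boundary curves of $S$ to the loops $w_i$. Hence $\XX'$ is connected, and the conclusion holds with $R=\pi_1\XX'$.
\end{proof}

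\begin{lemma}\label{MinRank}
Suppose that $L$ has minimal rank, and let $f:L\to\F$. If $\XX'$ is connected, or if $f$ kills no boundary curve of $S$, then $f(\partial S)$ is tight.
\end{lemma}

\begin{proof}
Suppose some $f_y$ kills a pinchable curve $\delta$ in the interior of $S$. Collapsing $\delta$ to a point gives a quotient $B*B'$ of $L$ through which $f_y$ factors, with $\F\leq B$. If $\delta$ does not separate $\XX$, then $B'=\Z$.

Otherwise $B'$ is the group of the side away from the base point. This side is either a closed surface other than the sphere and the projective plane, or it contains a boundary curve of $S$. In the second case $\XX'$ is disconnected, so $f_y(B')$ is a non-trivial free group. Thus $B'$ always maps onto $\Z$, and $L$ maps onto $\F*\Z$, a contradiction.
\end{proof}

\section{Twists and resolutions}

\subsection{Twists}

Keep $\F\leq P\leq L$ as above. Suppose $L=B*_CB'$ or $L=B*_C$, with $C$ abelian and $P\leq B$, and let $z$ be an element of a vertex group that centralizes $C$. The \textbf{twist} $\tau$ by $z$ fixes $B$, and conjugates $B'$ by $z$ or multiplies the stable letter by $z$. The values of $f\tau^N$ are words, independent of $N$, in $f(z)^N$ and the values of $f$. Dehn twists in twisting curves of surfaces of a decomposition are examples.

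\begin{lemma}\label{TwistLines}
Let $D\subseteq\Hom(L,\F)$ be Diophantine and let $\tau$ be a twist. There is $k'$ such that, for every $f:L\to\F$:
\begin{enumerate}
\item if $f\tau^N\in D$ for $0\leq N\leq k'$, then $f\tau^N\in D$ for all $N\in\Z$;
\item if $f\notin D$, then $f\tau^N\notin D$ for arbitrarily large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f(z)=1$, then $f\tau^N=f$. Otherwise, by Lemma~\ref{Cyclic}, the set $\{N: f\tau^N\in D\}$ contains each residue class modulo $k$ that it meets in more than $k$ points. Take $k'=k(k+1)$.
\end{proof}

\begin{lemma}\label{Degree}
Let $\nu:L_0\to L$ be a composition of twists and of morphisms fixing $P$, and let $x\in V_\Sigma(w;L_0)$ with $w$ in $P$. Deleting the twists from the composition does not change the degree of $\nu x$ over a surface $S$ of $L$.
\end{lemma}

\begin{proof}
A solution in a group $H\geq P$ has a class in $H_2(H,P;\Z/2)$. Consider it modulo the classes of maps of tori. It is natural under morphisms fixing $P$. It is also invariant under twists. Indeed, make a representative transverse to the edge space. The twist by $z$ then adds, for each preimage circle, the torus spanned by that circle and $z$.

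Tori have degree $0$ over $S$, because a non-cyclic abelian subgroup of $L$ is conjugate into the group of a component of $\XX'$.
\end{proof}

\subsection{Resolutions}

Let $\F^*$ be the ultrapower of $\F$ by a non-principal ultrafilter on $\mathbb N$. It is $\aleph_1$-saturated, and its finitely generated subgroups are limit groups. Statements about the index $n$ are meant for almost all $n$.

A morphism $f:L\to\F^*$ is given by a sequence of morphisms $f_n:L\to\F$. It can therefore be composed, coordinate by coordinate, with a sequence of automorphisms of $L$. The length $|\cdot|$ of a tuple is the largest word length of its entries. The length of a morphism is that of the image of a fixed generating tuple. For tuples $c,e$ of $\F^*$, we call $e$ \textbf{$c$-bounded} if $|e_n|\leq K(|c_n|+1)$ for some constant $K$.

\begin{fact}\label{Shortening}
Suppose that $L$ is freely indecomposable relative to $P$, and let $\Aut_P(L)$ be the group of automorphisms fixing $P$ pointwise.
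\begin{enumerate}
\item If $f:L\to\F^*$ is injective and each $f_n$ is shortest in its $\Aut_P(L)$-orbit, then $f$ sends the generators of $L$ to an $f(p)$-bounded tuple, where $p$ generates $P$.
\item There is a decomposition of $L$ with non-trivial abelian edge groups, with $P$ in a vertex group that is neither abelian nor of surface type, such that every element of $\Aut_P(L)$ is a product $\sigma\lambda\theta\iota$ of the following kind.
\begin{itemize}
\item $\sigma$ is a product of Dehn twists in twisting curves of the surface vertices, which here need not be large.
\item $\lambda$ is a product of automorphisms of determinant $1$ of the abelian vertex groups $A=A_0\oplus\Z^r$, fixing a summand $A_0$ that contains the incident edge groups.
\item $\theta$ lies in a fixed abelian group generated by finitely many twists.
\item $\iota$ lies in a fixed finite set.
\end{itemize}
\end{enumerate}
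\end{fact}

Part (1) is the relative shortening argument, in the form that flexible quotients are proper \cite[Section 10]{Se1}. Part (2) is the description of $\Aut_P(L)$ by the relative JSJ decomposition \cite[Section 9]{Se1}, \cite[Section 4]{GL}, together with the fact that Dehn twists generate a finite index subgroup of a mapping class group.

\begin{definition}
A sequence $\alpha$ of automorphisms of $L$ is \textbf{admissible} if
\[
\alpha=\tau_1^{N_1}\cdots\tau_l^{N_l}\sigma_1\cdots\sigma_s,
\]
where the $\tau_i$ are fixed twists, the $N_i$ are sequences of integers, and $\sigma_j$ is a sequence of products of Dehn twists in twisting curves of $S_j$. Here $S_1,\dots,S_s$ are distinct surfaces of one decomposition of $L$. We call them the \textbf{surfaces of} $\alpha$. The $\sigma_j$ commute with one another.
\end{definition}

\begin{lemma}\label{Resolution}
Let $c$ be a finite tuple of $\F^*$, let $P=\langle\F,c\rangle$, and let $L_0$ be finitely generated with $P\leq L_0\leq\F^*$. There are groups $P\leq L_i\leq\F^*$ with inclusions $h_i$ into $\F^*$, epimorphisms $\eta_i:L_i\to L_{i+1}$ fixing $P$, and admissible sequences $\alpha_i$, such that
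\[
h_i=h_{i+1}\eta_i\alpha_i\qquad(0\leq i<r),
\]
and $L_r=L'*L''$, where $L'$ contains $P$ and is generated by a $c$-bounded tuple.
\end{lemma}

\begin{proof}
Apply Fact~\ref{Shortening} to the smallest free factor of $L_i$ containing $P$, and extend automorphisms by the identity on a complementary factor. Choose sequences $\sigma,\lambda,\theta$ and an element $\iota$ such that $h_i\sigma\lambda\theta\iota$ is shortest on the first factor. Let $\eta_i=h_i\sigma\lambda\theta$, and let $L_{i+1}$ be its image. If $\eta_i$ is injective, it sends that factor to a group with $c$-bounded generators, and we stop. This happens after finitely many steps.

It remains to make the inverse of $\sigma\lambda\theta$ admissible. The factor $\theta$ and the factors from surfaces that are not large are already bounded products of powers of twists. We replace $\lambda$ by such a product without changing $\eta_i$.

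In each coordinate, the morphism being modified sends $A=A_0\oplus\Z^r$ to a cyclic group. Identify this group with $\Z$, so that $A_0$ has image $d\Z\neq0$. By Gaussian elimination, every element of $SL_r(\Z/d)$ is a product of a number of elementary matrices bounded in terms of $r$. So a bounded product of powers of transvections has the same effect as $\lambda$ modulo $d$. Powers of transvections by a basis of $A_0$ correct the error. All these transvections are twists, and the list of those used is the same for almost all $n$.
\end{proof}

The next proposition replaces a sequence of automorphisms by a single one. It is proved in Section~\ref{Extending}.

\begin{proposition}\label{Density}
Let $f:L\to\F^*$ be a morphism, and let $\alpha$ be an admissible sequence such that $f\alpha$ is injective. If $f\alpha$ lies outside a Diophantine set $D$, then $f\mu\notin D$ for some finite product $\mu\in\Aut_P(L)$ of twists.
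\end{proposition}

\section{Small sets and the Shelah rank}

\subsection{The size of a definable set}

A \textbf{family} $X=(X_p)$ is the collection of sets defined by the instances of one formula over $\F$.

\begin{definition}
For ordinals $\beta<\omega^\omega$, let the $\CC_\beta$ be the smallest classes of families satisfying the following rules.
\begin{itemize}
\item[(S1)] The families of singletons lie in $\CC_0$. The family of centralizers $C(u)$ with $u\neq1$ lies in $\CC_1$. For $S$ large, the family of sets $V_S(w)$ with $w$ tight lies in $\CC_{\omega^{\xi(S)}}$. For the remaining values of the parameters, the members of these families are empty.
\item[(S2)] Suppose $Y^j\in\CC_{\beta_j}$ and $\beta_j\leq\beta$ for $1\leq j\leq k$. If each $X_p$ is contained in some union $Y^1_{q_1}\cup\dots\cup Y^k_{q_k}$, then $X\in\CC_\beta$.
\item[(S3)] If $(Y_p)\in\CC_\beta$ and $(Z_{p,y})\in\CC_{\beta'}$, then $(\bigcup_{y\in Y_p}Z_{p,y})\in\CC_{\beta\oplus\beta'}$.
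\end{itemize}
The \textbf{size} $\sz(X)$ of a definable set is the least $\beta$ such that $X$ is a member of a family in $\CC_\beta$. It is $\infty$ if there is no such $\beta$.
\end{definition}

Each class is closed under images by definable maps: apply (S3) with singletons. Size is also an \emph{open} condition. That is, if $\sz(X_c)\leq\beta$, we may assume that the whole family $X$ lies in $\CC_\beta$, after making $X_p$ empty for all $p$ outside a formula of $\tp(c)$. This follows from (S2), since being a member of a given family is first-order.

\begin{lemma}\label{Moves}
Let $\alpha=\tau_1^{N_1}\cdots\tau_l^{N_l}\sigma_1\cdots\sigma_s$ be admissible, let $f:L\to\F^*$, and suppose that each $f\alpha(\partial S_j)$ is tight. If $f\in Z_e$ with $Z\in\CC_\beta$, then $f\alpha\in Z'_e$ for a family $Z'\in\CC_{\beta'}$, where
\[
\beta'=\beta\oplus l\oplus\omega^{\xi(S_1)}\oplus\dots\oplus\omega^{\xi(S_s)}.
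\]
\end{lemma}

\begin{proof}
Compose with the factors one at a time, and let $f'$ be the current morphism. A power of a twist by $z$ either fixes $f'$, or replaces it by words in $f'$ and an element of $C(f'(z))$, where $f'(z)\neq1$. The factor $\sigma_j$ replaces $f'$ by $f'_y$ for some $y\in V_{S_j}(f'(\partial S_j))$. The tuple $f'(\partial S_j)$ is entrywise conjugate to $f\alpha(\partial S_j)$, so it is tight. Now apply (S1)--(S3).
\end{proof}

\subsection{Generic solutions}

Fix a large surface $\Sigma$. A family is \textbf{small} if it lies in $\CC_\beta$ for some $\beta<\omega^{\xi(\Sigma)}$, and its members are then \textbf{small sets}. There are countably many small families, and finite unions of small sets are small.

Let $c$ be a finite tuple of $\F^*$ containing a tight tuple $w$. A solution $a\in V_\Sigma(w;\F^*)$ is \textbf{generic over} $c$ if it lies in no set $Z_e$ with $Z$ a small family and $e$ a $c$-bounded tuple.

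\begin{proposition}\label{Lifting}
Let $a$ be generic over $c$. Suppose that $\Phi(a,d,c)=1$ and $\neg D(a,d,c)$ hold for some $d$ in $\F^*$, where $\Phi=1$ is a system of equations and $D$ is Diophantine. Then there is a tuple of words $v(x,e)$, with coefficients $e$ in $\F^*$, such that:
\begin{enumerate}
\item $\Phi(x,v(x,e),c)=1$ for every $x\in V_\Sigma(w;\F^*)$;
\item $\neg D(x,v(x,e),c)$ for at least one $x\in V_\Sigma(w;\F^*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Resolution} to $P=\langle\F,c\rangle$ and $L_0=\langle P,a,d\rangle$. Define solutions $x_{i,n}\in V_\Sigma(w;L_i)$ by
\[
x_{0,n}=a,\qquad x_{i+1,n}=\eta_i\alpha_{i,n}x_{i,n}.
\]
Then $h_{i,n}x_{i,n}=a_n$. Every solution in $L_i$ is non-pinching, because $L_i\leq\F^*$ and $w$ is tight. Call a surface of $\alpha_i$ \emph{active} if $x_{i,n}$ meets it for almost all $n$.

We claim that some active surface $S$ has $\xi(S)\geq\xi(\Sigma)$. Suppose not. Obtain $\alpha_i'$ from $\alpha_i$ by deleting the factors on inactive surfaces. These factors fix $x_{i,n}$, so $x_{i+1,n}=\eta_i\alpha'_{i,n}x_{i,n}$. Let $f_r:L'*L''\to\F^*$ be the inclusion on $L'$ and trivial on $L''$, and put $f_i=f_{i+1}\eta_i\alpha_i'$. By Lemma~\ref{Transverse}(2), $x_{r,n}$ takes values in $L'$. Hence
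\[
f_{i,n}x_{i,n}=a_n=h_{i,n}x_{i,n}\quad\text{for all }i.
\]

Let $S$ be an active surface of $\alpha_i$. The morphism $h_{i,n}$ kills no boundary curve of $S$. By the last equation and Lemma~\ref{Meeting}(1), neither does $f_{i,n}$. So $f_i(\partial S)$ is tight, by Lemma~\ref{Meeting}(2). Now start from the singleton $\{f_r\}$, whose parameter is $c$-bounded, and apply Lemma~\ref{Moves} at each level. A finite natural sum of ordinals below $\omega^{\xi(\Sigma)}$ is below $\omega^{\xi(\Sigma)}$. So $a=f_0(a)$ lies in a member of a small family with a $c$-bounded parameter. This contradicts genericity and proves the claim.

Let $S$ be an active surface of $\alpha_j$ with $\xi(S)\geq\xi(\Sigma)$. By Lemma~\ref{Meeting}(3), $x_{j,n}$ has degree $1$ over $S$.

Regard $D$ as a Diophantine set of morphisms of $L_0$. It does not contain the injective morphism $h_0=h_1\eta_0\alpha_0$. Proposition~\ref{Density} gives a product of twists $\mu_0$ with $h_1\eta_0\mu_0\notin D$. Thus $h_1$ lies outside the Diophantine set $\{f: f\eta_0\mu_0\in D\}$, and we can repeat the argument. After $j$ steps we have
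\[
\nu=\eta_{j-1}\mu_{j-1}\cdots\eta_0\mu_0:L_0\to L_j
\quad\text{with}\quad\neg D(\nu a,\nu d,c).
\]

By Lemma~\ref{Degree}, $\nu a$ has degree $1$ over $S$, so it meets $S$. By Lemma~\ref{Meeting}(3), $L_j=R[\Sigma,w]$ with $P\leq R$ and with $\nu a$ as the tautological solution. Write $\nu d=v(\nu a,e)$ with $e$ in $R$. Then (2) holds for $x=\nu a$. For any $x\in V_\Sigma(w;\F^*)$, there is a morphism $L_j\to\F^*$ that fixes $R$ and sends $\nu a$ to $x$. Applying it to $\Phi(\nu a,\nu d,c)=1$ gives (1).
\end{proof}

\begin{proposition}\label{Dichotomy}
Let $w$ be a tight tuple of $\M$, and let $X\subseteq V_\Sigma(w)$ be definable with parameters. Then $X$ or $V_\Sigma(w)\setminus X$ is small.
\end{proposition}

\begin{proof}
The conclusion is preserved by Boolean combinations. By Fact~\ref{Inputs}(1), we may assume that $X$ is cut out by an instance of
\[
\varphi(x,p)=\exists y\,(\Phi(x,y,p)=1\wedge\neg D(x,y,p)).
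\]
We include $w$ in $p$, and consider only values of $p$ for which $w$ is tight. Let $X_p^+$ and $X_p^-$ be the parts of $V_\Sigma(w)$ where $\varphi$ holds and fails. List the small families in the variables $x$ as $Z^1,Z^2,\dots$

We claim that there is $n$ such that, for every $p$ in $\F$, one of $X_p^+(\F)$ and $X_p^-(\F)$ is covered by finitely many members of $Z^1,\dots,Z^n$ with parameters in $\F$. Otherwise choose a counterexample $c_n$ for each $n$, and put $c=(c_n)$. Choose $a_n\in X^+_{c_n}(\F)$ outside the finitely many members of $Z^1,\dots,Z^n$ whose parameters have length at most $n(|c_n|+1)$. Then $a=(a_n)$ is generic over $c$ and satisfies $\varphi(x,c)$. Let $v(x,e)$ be given by Proposition~\ref{Lifting}.

In the same way, choose $a'\in X_c^-$ generic over $ce$. Since $\Phi(a',v(a',e),c)=1$ and $\varphi(a',c)$ fails, $D(a',v(a',e),c)$ holds. Apply Proposition~\ref{Lifting}(1) to $a'$ and the system of equations underlying this Diophantine condition, taking the negated set to be empty. It follows that $D(x,v(x,e),c)$ holds for every $x\in V_\Sigma(w;\F^*)$. This contradicts the choice of $v$ and proves the claim.

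Let $Z$ be the small family of unions $Z^1_{q_1}\cup\dots\cup Z^n_{q_n}$. Apply Fact~\ref{Inputs}(3) to the formulas $x\in X_p^\pm\setminus Z_q$. We obtain $k$ such that, for every $p$ in $\F$, one of $X_p^\pm$ is covered by $k$ members of $Z$. This is a first-order statement, so it holds in $\M$.
\end{proof}

\subsection{Size bounds the rank}

\begin{proposition}\label{RankSize}
Every non-empty definable set $Y$ satisfies $\SR(Y)\leq\sz(Y)$.
\end{proposition}

\begin{proof}
By openness and the definition of $\SR$, it suffices to prove the following: if $W\in\CC_\beta$, and a non-empty definable set $X\subseteq W_p$ forks over $p$, then $\sz(X)<\beta$. Let $X$ be defined over $pc$. We use induction on the derivation of $W\in\CC_\beta$.

(S1) A singleton $\{p\}$ does not fork over $p$. By Lemma~\ref{Cyclic}, an infinite definable subset of $C(u)$ is cofinite in one of $k$ cosets. In any infinite sequence of its conjugates over $u$, infinitely many are cofinite in the same coset, so the set does not fork over $u$. Hence forking subsets of $C(u)$ are finite, and have size $0$.

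Suppose $X\subseteq V_\Sigma(w)$ forks over the tight tuple $w$. Then finitely many conjugates of $V_\Sigma(w)\setminus X$ cover $V_\Sigma(w)$. So if this complement is small, then $X$ is small too. By Proposition~\ref{Dichotomy}, $X$ is small in any case.

(S2) Choose the parameters $q=(q_1,\dots,q_k)$ of the cover independent from $c$ over $p$. Then $X$ forks over $pq$, so each $X\cap Y^j_{q_j}$ forks over $q_j$. By induction, each of these sets is empty or has size less than $\beta_j$.

(S3) Let $W_p=\bigcup_{y\in Y_p}Z_{p,y}$, where $Y\in\CC_{\beta_1}$, $Z\in\CC_{\beta_2}$ and $\beta=\beta_1\oplus\beta_2$. Take $a\in X$, and $y\in Y_p$ with $a\in Z_{p,y}$. By transitivity, either $\tp(y/pc)$ forks over $p$, or $\tp(a/pcy)$ forks over $py$.

In the first case, induction gives a set $Y'_{p,c}\subseteq Y_p$ containing $y$, of size less than $\beta_1$. In the second, it gives a set $Z'_{p,c,y}\subseteq Z_{p,y}$ containing $a$, of size less than $\beta_2$. By openness we may assume that the same bound holds for the whole family $Y'$ or $Z'$. Substituting this family in (S3), we find a set of size less than $\beta$ that is defined over $pc$ and contains $a$. By compactness, finitely many such sets cover $X$.
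\end{proof}

\section{Proof of the main results}

\subsection{The upper bound in Theorem \ref{SeveralFloors}}

Write $T_i=T_{i-1}[\Sigma_i,w]$. As a retract of $T$, the group $T_i$ has minimal rank. Every $f:T_{i-1}\to\F$ extends to $T_i$ through a retraction, so $f(w)$ is tight by Lemma~\ref{MinRank}. This is a first-order statement, so it also holds for morphisms to $\M$.

The fibre of $V^{T_i}\to V^{T_{i-1}}$ over $f$ is $V_{\Sigma_i}(f(w))$. By (S3), $\sz(V^{T_i})\leq\sz(V^{T_{i-1}})\oplus\omega^{\xi_i}$. Since $V^{T_0}$ is a point, Proposition~\ref{RankSize} gives the upper bound.

\subsection{The lower bound in Theorem \ref{SeveralFloors}}

Embed $T$ elementarily in $\M$. The tautological solutions of the floors together form a point of $V^T$. By Lascar's inequality, it suffices to prove the following.

\begin{proposition}
Write $T_i=T_{i-1}[\Sigma,w]$, with tautological solution $t$, and let $\xi=\xi(\Sigma)$. Then $U(t/T_{i-1})\geq\omega^\xi$.
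\end{proposition}

\begin{proof}
We saw above that $w$ is tight. We first choose large subsurfaces $\Sigma=Y_\xi\supset\dots\supset Y_1$ and non-peripheral curves $\gamma_k\subset Y_k$, such that cutting $Y_k$ along $\gamma_k$ gives $Y_{k-1}$ and possibly a pair of pants, for $k\geq2$.

If $\Sigma$ is a one-holed torus, then $Y_1=\Sigma$. Otherwise, cut along $g(\Sigma)$ curves, one at a time, to reach a planar surface with $2-\chi(\Sigma)$ boundary components. These curves are one-sided if $\Sigma$ is non-orientable. Then cut off pairs of pants until four boundary components remain. This produces exactly $\xi$ surfaces. Let $\gamma_1$ be a twisting curve of $Y_1$.

Let $A_k$ consist of $T_{i-1}$ and the conjugacy classes of the $t(\gamma_j)$ with $j>k$. Let $y_k$ be the conjugacy class of the morphism $t|_{\pi_1Y_k}$, viewed as an imaginary. We show by induction that $U(y_k/A_k)\geq\omega^k$. The case $k=\xi$ proves the proposition.

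Fix $k$, write $Y,\gamma,A,y$ for $Y_k,\gamma_k,A_k,y_k$, and let $q=\tp(y/A)$. Let $\mathcal G\leq\mathrm{Out}(\pi_1Y)$ be the group induced by homeomorphisms of $Y$, and let $\mathcal H$ be the stabilizer of $\gamma$. Each element of $\mathcal G$ acts definably, by precomposition, on the sort of $y$. The orbit $y\mathcal G$ is free, since $\pi_1Y$ is its own normalizer in $T_i$. We have
\begin{equation}\label{Step}
U(y/A_{k-1})\geq\omega^{k-1}.
\end{equation}
For $k>1$, this holds because $y_{k-1}$ is definable from $y$. For $k=1$, the powers of the Dehn twist in $\gamma$ give infinitely many conjugates of $y$ over $A_0$.

\emph{A formula bounding the cosets of $\mathcal H$.} Let $\varepsilon(z,z')$ be the formula over $A$ saying that $z(\gamma)$ and $z'(\gamma)$ are conjugate, and that $z'$ is the restriction of some $x\in V_\Sigma(w)$ with $x(\gamma_j)$ conjugate to $t(\gamma_j)$ for all $j>k$. Then
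\begin{equation}\label{Coset}
z\in y\mathcal G\ \text{ and }\ T_i\models\varepsilon(z,z')\quad\Longrightarrow\quad z'\in z\mathcal H.
\end{equation}
Indeed, $x(\gamma)$ is conjugate to a non-peripheral element of $\pi_1\Sigma$, so $x$ meets the surface of the floor. By Lemma~\ref{Meeting}(3), it is induced by a homeomorphism of $\Sigma$. Non-peripheral elements of $\pi_1\Sigma$ or $\pi_1Y$ that are conjugate in $T_i$ are conjugate in that subgroup. So the homeomorphism preserves each $\gamma_j$ with $j>k$, up to isotopy. It then preserves $Y$, the only complementary piece that is not a pair of pants. Hence $z'\in y\mathcal G$, and the condition on $\gamma$ gives $z'\in z\mathcal H$.

\emph{Alternating products.} Let $\psi$ be a pseudo-Anosov map of $Y$ fixing the boundary. It extends to an automorphism of $T_i$ that fixes $A$ and sends $y$ to $y\psi$. So $z\mapsto z\psi$ preserves $q$.

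Let $\mathcal G$ act on the curve graph of $Y$, or of its orientation cover if $Y$ is non-orientable, and fix a vertex $o$. The orbit $\mathcal Ho$ is bounded. The WPD property \cite[Proposition 11]{BF} says that for every $C$ there is $N$ such that only finitely many elements move both $o$ and $\psi^No$ by at most $C$. This also holds in the Farey graph. There edge stabilizers are finite, and for large $N$ such an element sends a chosen edge separating the two vertices, far from both, to one of the finitely many edges separating them.

We choose powers $\psi_1,\psi_2,\dots$ of $\psi$ so that, for every $n$, the map
\begin{equation}\label{Products}
\mathcal H^n\to\mathcal G,\qquad(u_1,\dots,u_n)\mapsto u_1\psi_1u_2\cdots\psi_{n-1}u_n
\end{equation}
has fibres of bounded finite size. Suppose this holds for $n$, and let $B$ be the image. The set $Bo$ is bounded. If $s\psi^Nu=s'\psi^Nu'$ with $s,s'\in B$ and $u,u'\in\mathcal H$, then $s^{-1}s'$ moves both $o$ and $\psi^No$ by a bounded amount, independent of $N$. So WPD provides $\psi_n=\psi^N$.

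\emph{Counting the rank.} Define realizations of $q$ as follows. Put $z_0=y$. Let $z_j'$ realize $q$, with $z_j'(\gamma)$ in the conjugacy class $z_{j-1}(\gamma)$, and independent from $z_0,\dots,z_{j-1}$ over $A$ and this class. Put $z_j=z_j'\psi_j$. By \eqref{Step}, $U(z_j/Az_0\dots z_{j-1})\geq\omega^{k-1}$.

The tuple $(z_0,\dots,z_n)$ satisfies $\bigwedge_j\varepsilon(z_{j-1},z_j\psi_j^{-1})$. By \eqref{Coset} and \eqref{Products}, this formula has boundedly many solutions in $T_i$ with first entry $y$ and any given last entry. The same is then true in $\M$, so $z_1,\dots,z_{n-1}$ are algebraic over $Ayz_n$. Therefore
\[
U(q)\geq U(z_n/Ay)=U(z_1\dots z_n/Ay)\geq\omega^{k-1}\cdot n.
\]
As $n$ is arbitrary, $U(q)\geq\omega^k$.
\end{proof}

This completes the proof of Theorems~\ref{OneFloor} and~\ref{SeveralFloors}.

\subsection{Proof of Theorem \ref{Varieties}}

The implication from (1) to (2) is the main result of \cite{PS}. Clearly (2) implies (3), and (4) implies (1).

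Assume (3), and let $a\in V(\F^*)$. Apply Lemma~\ref{Resolution} with $P=\F$ and $L_0=\langle\F,a\rangle$. Each $L_i$ is a quotient of $G$, so it has minimal rank. The generators of $L'$ have bounded length, so $L'=\F$. A non-trivial limit group maps onto $\Z$, so $L''=1$. Thus $h_r$ is the inclusion of $\F$.

By Lemma~\ref{MinRank}, $h_i(\partial S)$ is tight for every surface $S$ of $\alpha_i$. Applying Lemma~\ref{Moves} at each level, we see that $a$ lies in a set of size less than $\omega^\omega$ defined over $\F$. By $\aleph_1$-saturation, finitely many such sets cover $V$. Proposition~\ref{RankSize} gives (4). \qed

\section{Extending twists}\label{Extending}

It remains to prove Proposition~\ref{Density}. Let $\mathcal M\leq\Aut_P(L)$ be the group generated by the twists. We assume $f\mathcal M\subseteq D$ and show that $f\alpha\in D$. Write $\alpha=\theta\sigma$, where $\theta=\tau_1^{N_1}\cdots\tau_l^{N_l}$ and $\sigma=\sigma_1\cdots\sigma_s$.

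\subsection{A minimal variety}

The set $D$ is the projection of a variety. By Noetherianity, this variety has a subvariety $W$, defined over $\F$, that is minimal subject to $f\mathcal M\subseteq\pr(W)$. Apply Lemma~\ref{TwistLines}(1) to the Diophantine sets $\pr(W)\mu^{-1}$ for $\mu\in\mathcal M$. It shows that the property $f'\mathcal M\subseteq\pr(W)$ passes from $f'$ to $f'\tau^N$, for any twist $\tau$ and any sequence $N$ of integers. In particular
\begin{equation}\label{Orbit}
f\theta\mathcal M\subseteq\pr(W),\qquad f\mu\tau^N\in\pr(W)\quad(\mu\in\mathcal M).
\end{equation}

The coordinate group $Q$ of an irreducible component of $W$ is a limit group with a morphism $L\to Q$. Call $Q$ \textbf{dominant} if this morphism is injective. For the next two lemmas, fix a dominant $Q$ and regard $L$ as a subgroup of it.

Let $\gamma$ be a twisting curve on a surface of $\alpha$, and let $\tau$ be either of the two Dehn twists in $\gamma$. Let $\mathcal T_\gamma$ be the dual Bass--Serre tree of $L$, with edges of length $1$ and with base vertex $o$ fixed by $P$. The subgroup $\langle\gamma\rangle$ is maximal abelian in $L$, so the stabilizers of distinct edges do not commute.

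Label each oriented edge $e$ by a generator $\gamma_e$ of its stabilizer, equivariantly and with $\gamma_{\bar e}=\gamma_e^{-1}$. If $e_1,\dots,e_k$ is the path from $o$ to a vertex $v$, put $\pi_N(v)=\gamma_{e_1}^N\cdots\gamma_{e_k}^N$. With the appropriate choice of sign for the labels, every $u\in L$ satisfies
\begin{equation}\label{Cocycle}
\tau^N(u)=\pi_N(uo)\,u,\qquad\tau^N(u)\,\pi_N(v)=\pi_N(uv)\,u.
\end{equation}

\subsection{Actions on real trees}

\begin{lemma}\label{Tree}
The group $Q$ acts on a real tree with abelian arc stabilizers, into which $\mathcal T_\gamma$ embeds isometrically and $L$-equivariantly. In this action, every root of $\gamma$ fixes all points fixed by $\gamma$.
\end{lemma}

\begin{proof}
Exhaust $Q\setminus\{1\}$ by increasing finite sets $E_n$ containing $\gamma$. Obtain $W_n$ from $W$ by replacing the component $\Hom(Q,\cdot)$ by the set of morphisms that kill some element of $E_n$. This is a proper subvariety of $W$. By minimality, some $f\mu$ with $\mu\in\mathcal M$ lies outside $\pr(W_n)$.

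By \eqref{Orbit}, a suitable coordinate of $f\mu$ is a morphism $\zeta_n:L\to\F$ such that $\zeta_n\notin\pr(W_n)$ and $\zeta_n\tau^N\in\pr(W)$ for all $N\in\Z$. By Lemma~\ref{TwistLines}(2), there is $M_n\geq n|\zeta_n|$ with $\zeta_n\tau^{M_n}\notin\pr(W_n)$. So $\zeta_n\tau^{M_n}$ extends to $Q$, and none of its extensions kills an element of $E_n$.

It follows that $Q$ is freely indecomposable relative to $L$, since a complementary free factor could be killed. Let $\rho_n:Q\to\F$ be a shortest extension. Then $(\rho_n)$ embeds $Q$ in $\F^*$. Let $\ell_n$ be the translation length of $\zeta_n(\gamma)^{M_n}$ in the Cayley tree of $\F$. Since $\zeta_n(\gamma)\neq1$, we have $\ell_n\geq n|\zeta_n|$. By \eqref{Cocycle}, the length of $\rho_n|_L$ is $O(\ell_n)$. Fact~\ref{Shortening}(1), applied to $Q$ relative to $L$, gives $|\rho_n|=O(\ell_n)$.

Hence $Q$ acts on the ultralimit of the Cayley trees, based at $1$ and scaled by $1/\ell_n$. Arc stabilizers are abelian: if two elements of $\F$ move the ends of a long segment by a small fraction of its length, their commutator fixes a point and is trivial. The assertion about roots holds because an element of $\F$ moves no point of the Cayley tree further than its non-zero powers do.

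Send each vertex $v$ of $\mathcal T_\gamma$ to the limit of the points $\zeta_n(\pi_{M_n}(v))$. Since $|\zeta_n|/\ell_n\to0$, this map is equivariant by \eqref{Cocycle}, and adjacent vertices go to points at distance $1$. Extend it isometrically over the edges. The images of distinct edges share no arc, because their stabilizers do not commute. So the map is an isometric embedding.
\end{proof}

\begin{lemma}\label{Extension}
The Dehn twist $\tau$ extends to an endomorphism of $Q$.
\end{lemma}

\begin{proof}
We first show that the centralizer $A$ of $\gamma$ in $Q$ is cyclic. Choose a twisting curve $\delta$ that crosses $\gamma$ essentially, and apply Lemma~\ref{Tree} to $\delta$. The element $\gamma$ is hyperbolic in $\mathcal T_\delta$, and $A$ acts on its axis by translations. Suppose $u\in A$ translates by less than $1$, and let $e'$ be an edge of the axis, fixed by a conjugate $\delta'$ of $\delta$. Then $e'$ and $ue'$ share an arc, so $u\delta'u^{-1}$ commutes with $\delta'$. By malnormality of maximal abelian subgroups, $u$ commutes with $\delta'$. Since $\gamma$ does not commute with $\delta'$, we get $u=1$. So $A$ embeds discretely in $\mathbb R$.

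Now use the real tree that Lemma~\ref{Tree} gives for $\gamma$. Let $e$ be the edge of $\mathcal T_\gamma$ fixed by $\gamma$. The cyclic group $A$ fixes $e$ pointwise. Conversely, if $u\in Q$ and $ue$ shares an arc with $e$, then $u\in A$ by the argument above. Thus the translates of $e$ are indexed by $Q/A$, and distinct translates share no arc.

Let $K$ be the union of the segments $[o,uo]$, for $u$ in a finite generating set of $Q$. Replace the real tree by the subtree $QK$. It contains $\mathcal T_\gamma$ and has countably many branch points. We have
\[
\int_e\#\{uA\in Q/A: up\in K\}\,dp
=\sum_{uA\in Q/A}\operatorname{length}(ue\cap K)
\leq\operatorname{length}(K).
\]
So there is an interior point $p$ of $e$, not a branch point, whose orbit meets $K$ in a finite set. The orbit $Qp$ then meets every segment $[o,uo]$ in a finite set. Moreover $Qp\cap e=\{p\}$. Indeed, if $up\in e$, then $ue$ and $e$ share an arc because $up$ is not a branch point, and so $u\in A$.

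Label a crossing of $up$ in the direction of $ue$ by $u\gamma_eu^{-1}$, and the opposite crossing by the inverse. This is well defined, since the stabilizer of $p$ is $A$. For $u\in Q$, let $\pi(u)$ be the product, in order, of the labels of the crossings along $[o,uo]$. Backtracking cancels, so $\pi(uu')=\pi(u)\,u\pi(u')u^{-1}$. Therefore $u\mapsto\pi(u)u$ is an endomorphism of $Q$. Each edge of $\mathcal T_\gamma$ contains exactly one point of $Qp$, so by \eqref{Cocycle} this endomorphism restricts to $\tau$ on $L$.
\end{proof}

\subsection{Proof of Proposition \ref{Density}}

Let $\mathcal S\leq\mathcal M$ be generated by the Dehn twists in twisting curves of the surfaces of $\alpha$. For each non-dominant $Q$, choose a non-trivial element of the kernel of $L\to Q$. Let $W'$ be the variety of morphisms of $L$ that kill one of these elements. Since $f\theta\sigma$ is injective, it does not lie in $W'$.

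By Noetherianity, the intersection of all the $\mathcal S$-translates of $W'$ is the intersection of finitely many of them. Almost every coordinate of $f\theta$ lies outside this intersection. So there is a single $\sigma_0\in\mathcal S$ with $f\theta\sigma_0\notin W'$. By \eqref{Orbit}, $f\theta\sigma_0$ lies in $\pr(W)$, and so it extends to a dominant $Q$.

By Lemma~\ref{Extension}, every coordinate of $\sigma_0^{-1}\sigma$ extends to an endomorphism of $Q$. Hence $f\alpha=(f\theta\sigma_0)(\sigma_0^{-1}\sigma)$ also extends to $Q$, and $f\alpha\in\pr(W)\subseteq D$. \qed

\end{document}
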